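\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,array,longtable}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{conventions}{Conventions}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\p}{\mathsf p}
\newcommand{\q}{\mathsf q}

\title[A short proof of Dolgachev--Nikulin duality]{A short proof of Dolgachev--Nikulin duality for Landau--Ginzburg models of Fano threefolds}
\author{Claude}
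\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doran, Harder, Katzarkov, Ovcharenko, and Przyjalkowski proved that the fibres of the standard Landau--Ginzburg model of a smooth Fano threefold are Dolgachev--Nikulin dual to its anticanonical surfaces. Their proof resolves 88 singular K3 surfaces and computes the discriminant form of a large lattice on each. We deduce the theorem from two general results: one on Laurent polynomials with terminal Newton polytope, and one on quadratic base changes of rational elliptic surfaces. The first applies directly to 51 families. Of the others, 36 need a change of variables, and one needs a short variant of the argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Picard lattices and mirror symmetry}

Mirror symmetry attaches to a smooth Fano threefold \(X\) a pencil of K3 surfaces, whose members should be mirror to the anticanonical surfaces of \(X\). This prediction can be stated in terms of lattices. Equip \(\Pic(X)\) with the form \(-K_X\cdot D\cdot D'\). Restriction to an anticanonical surface embeds it primitively in the K3 lattice. Its \emph{Dolgachev--Nikulin dual}~\cite{Do} is defined by \(\Pic(X)^\perp=H\oplus\Pic(X)^\vee\), where \(H\) is the hyperbolic plane.

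The pencil comes from a \emph{toric Landau--Ginzburg model} of \(X\), which is a Laurent polynomial \(\p\) in three variables. We use two of its defining properties. First, \(\p\) extends to a fibration \(\mathsf f\colon Z\to\PP^1\) on a smooth compactification of \((\CC^*)^3\), whose general fibre \(F\) is a K3 surface. Second, \(X\) degenerates to the toric variety given by the face fan of the Newton polytope of \(\p\). For the 88 families with \(\rho(X)>1\), the models used by Cheltsov and Przyjalkowski~\cite{CP} are called \emph{standard}. Put
\[
L_Z=\im\bigl(H^2(Z,\ZZ)\to H^2(F,\ZZ)\bigr).
\]

\begin{theorem}[{\cite[Theorem 1.4]{DHKOP}}]\label{main}
Let \(X\) be a smooth Fano threefold with \(\rho(X)>1\), and let \(Z\) be its standard Landau--Ginzburg model. Then \(L_Z\cong\Pic(X)^\vee\).
\end{theorem}

The proof in~\cite{DHKOP} rests on the study in~\cite{CP} of the singular points and base curves of each pencil. For each family it finds an intersection matrix of rank \(20-\rho(X)\) and compares discriminant forms by computer. We give a proof which uses neither these computations nor the rank formula of~\cite{CP}.

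\subsection{Terminal polytopes and base changes}

Our main step is to construct the small lattice \(L_Z^\perp\) directly. Line bundles on a toric degeneration of \(X\) give spheres in \(F\), whose intersections are counted by lattice points. A reflexive polytope is \emph{terminal} if its only lattice points are its vertices and the origin.

\begin{theorem}\label{terminal}
Let \(P\) be a terminal reflexive polytope of dimension \(3\), and let \(\p\) be the sum of its vertex monomials. If \(X\) is a smoothing of the toric variety of the face fan of \(P\), then \(L_Z\cong\Pic(X)^\vee\).
\end{theorem}

This settles 51 families. The argument allows more general coefficients (Theorem~\ref{good}), and so covers 15 further families after a change of variables. A variant covers Family~5.1. In the last 21 families \(F\) is a quadratic base change of a rational elliptic surface, and a single lattice computation (Proposition~\ref{basechange}) treats them all.

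The standard models are defined by a list, so some inspection of that list remains. It consists of a parity check for the first 51 families and the tables of Appendix~\ref{tables}, whose entries can be verified by hand.

\subsection{Relation to earlier work}

For smooth toric Fano threefolds the duality was studied by Ueda~\cite{Ue}, using Iritani's integral structure~\cite{Ir}, and proved for the 18 polytopes individually by Matsumura and Nagano~\cite{MN}; see also~\cite{Ro}. Our spheres are a form of Abouzaid's tropical sections~\cite{Ab}, as used in~\cite{AGIS,Ya}. The cycles with which we test primitivity are lifts of tropical \(1\)-cycles, in the spirit of~\cite{RS}. Lemma~\ref{count} is close to the Noether--Lefschetz argument of~\cite[\S4.4]{DHKOP}. Picard lattices of nodal toric Fano threefolds and their smoothings were compared by Galkin~\cite{Ga}. Our changes of variables were suggested by the treatment of Families~2.28 and~2.33 in~\cite[\S5]{DHKOP}, and by the coincidences of lattices noted there and in~\cite{Ma}. For quadratic base changes, and for the mirror relation between del Pezzo and rational elliptic lattices, see~\cite{Do,GS,DT}.

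\subsection{Outline}

Section~\ref{canonical} describes generators of \(L_Z\). Sections~\ref{toric} and~\ref{elliptic} prove the two general results, and Section~\ref{duality} applies them to the standard models.

\begin{conventions}
We work over \(\CC\) and put \(\Bbbk=\CC(\lambda)\), where \(\lambda\) is the parameter of the pencil. Root lattices are negative definite. Families are numbered as in~\cite{MM}, with the family found later numbered~4.13.
\end{conventions}

\section{The lattice of a Landau--Ginzburg threefold}\label{canonical}

Let \(F_\Bbbk\) be the generic fibre of \(\mathsf f\). It is a minimal surface, so it depends only on the birational class of the pencil.

\begin{lemma}\label{generators}
We have \(L_Z=\Pic(F_\Bbbk)\), and this lattice is primitive in \(H^2(F,\ZZ)\). Suppose that \(W\to\PP^1\) is a morphism from a smooth threefold whose generic fibre \(W_\Bbbk\) is open in \(F_\Bbbk\). Then \(L_Z\) is generated by divisors coming from generators of \(\Pic(W)\) and by the \(\Bbbk\)-irreducible curves in \(F_\Bbbk\setminus W_\Bbbk\).
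\end{lemma}

\begin{proof}
Since \(Z\) is smooth and rational, \(H^2(Z,\ZZ)=\Pic(Z)\), and this group surjects onto \(\Pic(F_\Bbbk)\). The Brauer group of \(\Bbbk\) vanishes by Tsen's theorem. Hence \(\Pic(F_\Bbbk)\) is the Galois-invariant part of the geometric Picard group, and so is primitive. The last claim follows from excision and the surjectivity of \(\Pic(W)\to\Pic(W_\Bbbk)\).
\end{proof}

An even hyperbolic lattice of rank at most \(10\) has a unique primitive embedding in the K3 lattice, up to isometry~\cite[Theorem 1.14.4]{Ni}. To prove Theorem~\ref{main} it therefore suffices to find any primitive embedding of \(\Pic(X)\) with complement \(H\oplus L_Z\). In particular, it suffices to show that \(L_Z^\perp\cong H\oplus\Pic(X)\).

\section{K3 surfaces defined by Laurent polynomials}\label{toric}

Let \(M\) and \(N\) be dual lattices of rank \(3\), let \(\TT=N\otimes\CC^*\), and let \(P\subset M_\RR\) be reflexive. Fix a projective crepant toric resolution \(Y\) of the toric variety of the normal fan of \(P\). A Laurent polynomial \(\q\) with Newton polytope \(P\) defines an anticanonical surface \(F_\q\subset Y\). We call \(\q\) \emph{regular} if \(F_\q\) is smooth. The components of \(F_\q\setminus\TT\) are the \emph{boundary curves}, and \(L_\q\subset H^2(F_\q,\ZZ)\) is their span. We identify \(H^2\) with \(H_2\).

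\subsection{An upper bound for the complement}

\begin{lemma}\label{count}
Let \(\q\) be regular, with reduced facet polynomials and smooth rational boundary curves. Let \(\mathcal Q\) be the germ at \(\q\) of the space of polynomials supported on \(P\) which are reducible on every facet on which \(\q\) is reducible. Then \(\rk L_\q^\perp\le\dim\mathcal Q-2\).
\end{lemma}

\begin{proof}
The deformations of \(F_\q\) on which \(L_\q\) stays algebraic form a germ of dimension \(20-\rk L_\q\) in the period domain. Each boundary curve \(C\) extends over this germ, because \(H^1(\mathcal O(C))=0\). So the restrictions of the toric divisors of \(Y\) extend, as do the linear equivalences between them given by \(M\). These data define a morphism to \(Y\)~\cite{Co}. Thus each nearby surface is again an anticanonical surface in \(Y\). Its equation lies in \(\mathcal Q\), since each component of a facet curve persists.

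The group \(\TT\times\CC^*\) acts on polynomials with finite stabilizers and preserves periods. Hence \(20-\rk L_\q\le\dim\mathcal Q-4\).
\end{proof}

\subsection{Spheres attached to line bundles}

Put \(\mathcal A=\partial P\cap M\). Let \(\Sigma\) be a refinement of the face fan of \(P\) whose set of ray generators is \(\mathcal A\). Let \(\psi\) be a strictly convex piecewise linear function on \(\Sigma\), positive on \(\mathcal A\). For real \(R\) consider
\begin{equation}\label{limit}
\q_R=\sum_{m\in\mathcal A}t_m-1,\qquad t_m=c_m e^{-R\psi(m)}z^m,
\end{equation}
where \(c_m=c_m(R)>0\) tends to \(1\) as \(R\to\infty\). We view \(\Pic(X_\Sigma)\) as the group of integral piecewise linear functions on \(\Sigma\) modulo \(N\), with the form \(\varphi\cdot\varphi'=-K\cdot D_\varphi\cdot D_{\varphi'}\).

\begin{lemma}\label{spheres}
If \(R\) is large and \(\q_R\) is regular, then \(L_{\q_R}^\perp\) contains a lattice isometric to \(H\oplus\Pic(X_\Sigma)\).
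\end{lemma}

\begin{proof}
Cycles in \(F^\circ=F_{\q_R}\cap\TT\) are orthogonal to the boundary curves, so we construct the lattice from such cycles. Let
\[
Q=\{\xi\in N_\RR:\langle m,\xi\rangle\le\psi(m)\text{ for all }m\in\mathcal A\},
\]
with facets \(Q_m\). Let \(K\subset\partial Q\times N_\RR/N\) be a compact set of pairs \((\xi,\eta)\) such that \(\langle m,\eta\rangle\in\ZZ\) whenever \(\xi\in Q_m\).

At the points \(\exp(R\xi+2\pi i\eta)\) all \(t_m\) are bounded, one of them is close to \(1\), and \(t_m-|t_m|\to0\) uniformly on \(K\). A term which is not small has \(\langle m,\xi\rangle\) close to \(\psi(m)>0\). By the implicit function theorem, the equation \(\sum t_me^{\langle m,\xi\rangle w}=1\) has a simple solution \(w\) which is continuous on \(K\), bounded independently of \(R\), and satisfies \(\operatorname{Im}w\to0\). We obtain a map
\[
\iota\colon K\to F^\circ,\qquad \iota(\xi,\eta)=\exp\bigl((R+w)\xi+2\pi i\eta\bigr).
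\]
It is injective. Indeed, the image determines \(\xi\), and determines \(\eta\) up to a small multiple of \(\xi\); the condition \(\langle m,\eta\rangle\in\ZZ\) fixes this multiple. Since the solution \(w\) is simple, \(\xi\in\partial Q\) and \(\eta\bmod\RR\xi\) are local coordinates on \(F^\circ\) near \(\iota(K)\). They are real and imaginary directions, so the orientation \((\xi_1,\xi_2,\eta_1,\eta_2)\) is opposite to the complex one.

Let \(\varphi\) be an integral piecewise linear function. Send each vertex of \(Q\) to the slope of \(\varphi\) on the corresponding cone, send the barycentre of each face to the average of the images of its vertices, and extend linearly over the barycentric subdivision. This gives \(\Phi_\varphi\colon\partial Q\to N_\RR\), additive in \(\varphi\), with \(\langle m,\Phi_\varphi\rangle=\varphi(m)\) on \(Q_m\). Let \(\sigma_\varphi\) be the image under \(\iota\) of its graph. The normal bundle of this sphere is its tangent bundle with the opposite orientation, so \(\sigma_\varphi^2=-2\).

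Suppose that \(\chi=\varphi-\varphi'\) is ample. Then \(\Phi_\chi\) is an orientation-preserving homeomorphism onto the boundary of the lattice polytope of \(\chi\). The points of \(\sigma_\varphi\cap\sigma_{\varphi'}\) correspond to the lattice points \(n=\Phi_\chi(\xi)\) of this boundary. The vector \(\xi\) points out of every facet through \(n\). Hence \(\Phi_\chi-n\bmod\RR\xi\) has local degree \(1\), and the intersection index is \(-1\). The total normalized area of the facets is \(\chi^2\), so Pick's and Euler's formulas give
\begin{equation}\label{mukai}
\sigma_\varphi\cdot\sigma_{\varphi'}=-2-\tfrac12(\varphi-\varphi')^2 .
\end{equation}

For a vertex \(v\) of \(P\) put \(T_v=\{\eta\in N_\RR/N:\langle v,\eta\rangle\in\ZZ\}\). Fix one torus \(\delta=\iota(\{\xi\}\times T_v)\), with \(\xi\) interior to \(Q_v\). Then \(\delta^2=0\) and, for a suitable orientation, \(\delta\cdot\sigma_\varphi=1\).

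Choose a basis \(\alpha_1,\dots,\alpha_r\) of \(\Pic(X_\Sigma)\) consisting of ample classes. Put \(\varphi_j=\alpha_1+\dots+\alpha_j\) and \(\sigma_j=\sigma_{\varphi_j}\) for \(0\le j\le r\). Give \(H\) a basis \(e,s\) with \(e^2=0\), \(e\cdot s=1\), \(s^2=-2\). By~\eqref{mukai}, the classes \(\delta,\sigma_0,\dots,\sigma_r\) have the same Gram matrix as the basis of \(H\oplus\Pic(X_\Sigma)\) formed by \(e\) and the vectors \(s+\varphi_j-\frac12\varphi_j^2e\).
\end{proof}

\subsection{Terminal polytopes}

Now let \(P\) be terminal. Its facets are unimodular triangles and unit squares. Call a square \emph{split} if its facet polynomial in \(\q\) is reducible. Let \(\Lambda_\q\) be the group of integer functions on the vertices of \(P\) which are linear on each split square, and put \(\Pi_\q=\Lambda_\q/N\).

Write \(D_v\) for the indicator function of a vertex \(v\). We give \(\Pi_\q\) the anticanonical form of a small toric resolution. Explicitly, for \(v\ne w\) the number \(D_v\cdot D_w\) is the lattice length of the dual edge if \([v,w]\) is an edge of \(P\), and is zero otherwise. The self-intersections are determined by
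\begin{equation}\label{gram}
\textstyle\sum_w(D_v\cdot D_w)\,w=0 .
\end{equation}

The surface \(F_\q\) meets the one-dimensional toric strata transversally. Its facet curves are smooth, except for one node on each split square. Grade \(\q=\q_1+\q_0+\cdots\) by the outer normal of such a square. Near the node, \(F_\q\) has an equation \(\q_1+s\q_0+\dots=0\), where \(s=0\) is the toric divisor. Therefore:
\begin{equation}\label{regular}
\text{\(\q\) is regular if \(F_\q\cap\TT\) is smooth and \(\q_0\ne0\) at each such node.}
\end{equation}

\begin{definition}
A regular polynomial \(\q\) with terminal Newton polytope is \emph{good} if its vector of vertex coefficients lies in \(\Lambda_\q\otimes\CC^*\) and some facet is a triangle or a split square.
\end{definition}

\begin{theorem}\label{good}
If \(\q\) is good, then \(L_\q^\perp\cong H\oplus\Pi_\q\).
\end{theorem}

\begin{proof}
Good polynomials with the same split squares as \(\q\) form a Zariski open subset of \((\Lambda_\q\otimes\CC^*)\times\CC\). This set is connected and the boundary curves vary continuously over it, so we may replace \(\q\) by any of its members.

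Take a general \(\psi\in\Lambda_\q\otimes\RR\) near the constant function \(1\). It is not linear on a non-split square, since otherwise every coefficient vector in \(\Lambda_\q\otimes\CC^*\) would split that square. So \(\psi\) is strictly convex on a fan \(\Sigma\) which cuts exactly the non-split squares in two, and \(\Pic(X_\Sigma)=\Pi_\q\). As \(\psi\) is general, we may assume that \(\q=\q_R\), with all \(c_m=1\) and \(R\) large.

Lemma~\ref{count} gives \(\rk L_\q^\perp\le\rk\Pi_\q+2\). It remains to show that the lattice of Lemma~\ref{spheres} is primitive.

\emph{Step 1: test cycles.} Fix a vertex \(v\) and an integral relation \(a_vv+\sum a_ww=0\), where \(w\) runs over the vertices joined to \(v\) by an edge of \(P\). We construct a cycle \(\gamma\) in \(F_\q\) with
\begin{equation}\label{test}
\gamma\cdot\delta=0,\qquad \gamma\cdot(\sigma_j-\sigma_0)=a_v\varphi_j(v)+\textstyle\sum a_w\varphi_j(w).
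\end{equation}
The circle \(c_w=\{\eta\in T_v:\langle w,\eta\rangle\equiv\frac12\}\) is Poincar\'e dual to the character \(w\) of \(T_v\). Hence \(\sum a_wc_w\) bounds a chain \(C\) in \(T_v\). Let \(\xi_v\) be interior to \(Q_v\), and let \(\xi_w\) be the midpoint of \(Q_v\cap Q_w\). Choose \(\xi_w'\in(\xi_v,\xi_w)\) so that each \(\langle w,\Phi_{\varphi_j}\rangle\) is within \(\frac14\) of \(\varphi_j(w)\) on \([\xi_w',\xi_w]\). Apply \(\iota\) to the chain
\[
\{\xi_v\}\times C+\textstyle\sum a_w\,[\xi_v,\xi'_w]\times c_w .
\]
Its boundary consists of the circles \(\iota(\{\xi'_w\}\times c_w)\). We claim that each of them bounds in the complement of the spheres \(\sigma_j\).

Let \(n\) be interior to the edge dual to \([v,w]\), so that \(\langle v,n\rangle=\langle w,n\rangle=1>\langle m,n\rangle\) for the other vertices \(m\). For \(\xi\in[\xi_w',\xi_w)\) and \(\eta\in c_w\), we have \(t_v=1\) and \(-1<t_w<0\) at \(\exp(R\xi+2\pi i\eta)\). Translate this point by \(\exp(\tau n)\), where \(e^{-\tau}=1+t_w\). Now \(t_v+t_w=1\). The other ratios \(t_m/t_v\) are uniformly small, and tend to zero as \(\xi\to\xi_w\). Multiplying \(t_v\) by a factor close to \(1\), while fixing \(t_w\), we land on \(F^\circ\).

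This gives a cylinder which starts next to the given circle. It can approach \(\sigma_j\) only where \(\tau/R\) is small. There the argument of \(t_w\) on \(\sigma_j\) stays away from \(\pi\), while \(t_w<0\) on the cylinder. So the cylinder misses the spheres. As \(\xi\to\xi_w\), its circles converge, in the unresolved toric variety, to the point \(t_w/t_v=-1\) of the curve belonging to \([v,w]\). The preimage of that point in \(F_\q\) is a point or a chain of rational curves, and so has arbitrarily small simply connected neighbourhoods. This proves the claim.

Let \(\gamma\) be the resulting cycle. It misses \(\delta\), once the base point of \(\delta\) is moved off the segments \([\xi_v,\xi_w]\). Subtracting a linear function, assume that \(\varphi_j(v)=0\). Over \(Q_v\), the graphs of \(t\Phi_{\varphi_j}\) for \(0\le t\le1\) deform \(\sigma_0\) to \(\sigma_j\). They cross \(\{\xi'_w\}\times c_w\) exactly \(\varphi_j(w)\) times, counted with sign. This proves~\eqref{test} for a suitable orientation of \(\gamma\).

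\emph{Step 2: divisibility.} Suppose that a prime \(\ell\) divides \(a\delta+\sum b_j\sigma_j\) in \(H_2(F_\q,\ZZ)\), and put \(\varphi=\sum b_j\varphi_j\). Pairing with \(\delta\) gives \(\ell\mid\sum b_j\). A vertex and its two neighbours in a facet form a basis of \(M\). So by~\eqref{test}, for each \(v\) there is a unique \(u_v\in N/\ell N\) which agrees with \(\varphi\) modulo \(\ell\) at \(v\) and all its neighbours.

On a triangle or a split square \(\varphi\) is linear, so \(u_v\) is the same at all its vertices. If \(u_v=u_w\) on one edge of any square, then \(u_v\) agrees with \(\varphi\) at all four vertices, and again \(u\) is constant on that square. Passing from facet to facet, we see that \(u\) is constant. Thus \(\varphi\in\ell\,\Pi_\q\), and \(\ell\) divides every \(b_j\). Pairing with \(\sigma_0\) gives \(\ell\mid a\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{terminal}]
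For general \(\lambda\), the polynomial \(\q=\p-\lambda\) is regular by~\eqref{regular}. All squares are split, so \(\q\) is good and \(\Pi_\q\) is the Picard lattice of the toric variety \(X_P\) of the face fan. Every boundary curve is defined over \(\Bbbk\), so \(L_Z=L_\q\) by Lemma~\ref{generators} with \(W=\TT\).

The singularities of \(X_P\) are nodes, whose Milnor fibres are homotopy equivalent to \(S^3\). Hence specialization gives an isomorphism \(\Pic(X_P)=H^2(X_P,\ZZ)\to H^2(X,\ZZ)\). It preserves cup products and the canonical class, so it is an isometry. Now apply Theorem~\ref{good}.
\end{proof}

\section{Quadratic base changes of rational elliptic surfaces}\label{elliptic}

Let \(h,e_1,\dots,e_8\) be an orthogonal basis with \(h^2=1\) and \(e_i^2=-1\), and put \(\kappa=3h-\sum e_i\). For \(1\le d\le8\) put
\[
\Lambda=\langle h,e_1,\dots,e_{9-d}\rangle,\qquad \eta=3h-e_1-\dots-e_{9-d}.
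\]
These are the Picard lattice and the anticanonical class of a del Pezzo surface of degree \(d\). The lattice \(\kappa^\perp\cong E_8\) contains the chain of \(d-1\) roots \(\kappa-e_8,\ e_8-e_7,\ e_7-e_6,\dots\), whose orthogonal complement is \(\eta^\perp\subset\Lambda\).

Let \(S\to\PP^1\) be a rational elliptic surface with a zero section and a fibre of type \(\mathrm I_d\) at \(\infty\). Let \(E\cong E_8\) be the orthogonal complement of the section and the fibre class. The non-identity components \(C_1,\dots,C_{d-1}\) at \(\infty\) span a lattice \(A\subset E\), which we assume primitive. This is automatic for \(d\le7\), since \(A_{d-1}\) then has no proper even overlattice. For \(d=8\) it holds if two sections meet adjacent components, since then \(E\to A^*\) is onto.

Chains of equal length which span primitive sublattices of \(E_8\) are conjugate under the Weyl group. So we may identify \(E\) with \(\kappa^\perp\), and the \(C_i\) with the chain above. Let \(B\subset A^\perp=\eta^\perp\) be either zero or the root lattice of the fibre at \(0\), and assume that it is primitive. Let \(J\) be the orthogonal complement of \(B\) in \(\Lambda\). Let \(J^+\) be obtained from \(J(2)\) by adjoining a vector \(e\) with \(e^2=0\) and \(e\cdot D=\eta\cdot D\) for \(D\in J\).

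\begin{proposition}\label{basechange}
Let \(\pi\colon F\to S\) be a K3 surface obtained by a quadratic base change which is unramified over \(0\). Let \(L\) be generated by \(\pi^*\Pic(S)\), the fibre components over \(\infty\), and, if \(B\ne0\), the fibre components over \(0\).
\begin{enumerate}
\item If both branch fibres are smooth, then \(L\cong(J^+)^\vee\).
\item If one branch fibre is smooth and the other is at \(\infty\), then \(L\cong J(2)^\vee\).
\end{enumerate}
\end{proposition}

\begin{proof}
The zero section and the fibre class split off a hyperbolic plane, say \(L=H\oplus L'\). Let \(U=\langle e,s\rangle\oplus E\oplus E\), with \(e^2=0\), \(e\cdot s=1\), \(s^2=-2\). The K3 lattice is \(H\oplus H\oplus U\). It therefore suffices to embed \(J^+\), respectively \(J(2)\), primitively in \(U\) with complement \(L'\).

As a group, \(\Lambda=\eta^\perp\oplus\ZZ e_1\). Define \(j\colon\Lambda\to U\) by
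\[
j(e_1)=s,\qquad j(\alpha)=(\alpha,-\alpha)+2(\alpha\cdot e_1)e\quad\text{for }\alpha\in\eta^\perp .
\]
This map doubles the form, and \(e\cdot j(D)=\eta\cdot D\). The sublattice \(j(\Lambda)+\ZZ e\) is primitive. Hence so are \(j(J)+\ZZ e\cong J^+\) and \(j(J)\cong J(2)\).

(1) A vector orthogonal to \(e\) has the form \((x,y)+ke\). Its pairing with \(j(\Lambda)\) is represented by a unique \(\beta\in\Lambda\), characterized by \(\beta\cdot e_1=k\) and \(\beta\cdot\alpha=(x-y)\cdot\alpha\) for \(\alpha\in\eta^\perp\). The vector is orthogonal to \(j(J)\) exactly when \(\beta\in B\). So the complement of \(J^+\) is
\[
\Gamma=\{(x,y)+(\beta\cdot e_1)e\ :\ x-y=a+\beta,\ a\in A,\ \beta\in B\}.
\]
Since \(e\) is isotropic, \(\Gamma\) is isometric to the sublattice of \(E\oplus E\) generated by the vectors \((x,x)\) with \(x\in E\) and \((c,0)\) with \(c\in A\oplus B\).

On the other hand, \(L'\) is generated by the classes \(\pi^*x\) and the lifts \(c^+\) of the classes \(c\) to one chosen fibre over each of \(\infty\) and \(0\). They satisfy
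\begin{equation}\label{lifts}
\pi^*x\cdot\pi^*y=2\,x\cdot y,\qquad \pi^*x\cdot c^+=x\cdot c,\qquad c_1^+\cdot c_2^+=c_1\cdot c_2 .
\end{equation}
Both lattices are definite and their generators have the same products, so \(L'\cong\Gamma\).

(2) The fibre over \(\infty\) now has type \(\mathrm I_{2d}\). Its non-identity components form a chain \(\nu_1,\widetilde C_1,\nu_2,\dots,\widetilde C_{d-1},\nu_d\), and \(\pi^*C_i=\nu_i+2\widetilde C_i+\nu_{i+1}\). With \(C_i^+=\nu_i+\widetilde C_i\), the relations~\eqref{lifts} still hold. The lattice \(L'\) has one more generator, the root \(\nu_1\). It has product \(-1\) with \(C_1^+\), and is orthogonal to \(\pi^*E\), to \(B^+\), and to the other \(C_i^+\).

The root \(\theta=e_1-\kappa\in E\) satisfies \(\theta\cdot C_1=1\), \(\theta\cdot C_i=0\) for \(i>1\), and \(\theta\cdot\alpha=e_1\cdot\alpha\) for \(\alpha\in\eta^\perp\). Therefore \(\nu=s+2e+(-\theta,\theta)\) is a root orthogonal to \(j(\Lambda)\). Since \(\nu\cdot e=1\), the complement of \(j(J)\) is \(\Gamma+\ZZ\nu\). Finally, the product of \(\nu\) with the element of \(\Gamma\) displayed above is \(-\theta\cdot a\). So \(\nu\) has the same products as \(\nu_1\).
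\end{proof}

\section{Dolgachev--Nikulin duality for the standard models}\label{duality}

We now prove Theorem~\ref{main}. Apart from Families~2.1--2.3, 9.1 and~10.1, a standard model is a Minkowski polynomial~\cite{ACGK}, written as a quartic form divided by the product of the four coordinates. The equations of all the pencils are given in~\cite{CP} and reproduced in~\cite[Appendices B--E]{DHKOP}. We freely shift \(\lambda\) by a constant.

\subsection{Families 2.19--2.36, 3.10, 3.12--3.31, 4.3--4.12, 5.2, 5.3}

In each of these 51 quartics, no two distinct monomials multiply to a perfect square, unless that square is the square of the product of the coordinates. In other words, two distinct exponents of \(\p\) which are congruent modulo \(2\) are opposite. In particular, they do not lie on a common facet.

In a Minkowski polynomial the vertex coefficients equal \(1\), and every boundary lattice point occurs as an exponent. So each facet has unit edges and at most four lattice points. It cannot be a triangle with an interior point, because it is a Minkowski sum of unit segments and triangles of height one. Hence the Newton polytope is terminal, and Theorem~\ref{terminal} applies.

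\subsection{Families 2.4, 2.9, 2.11, 2.12, 2.15, 2.17, 2.18, 3.2, 3.3, 3.5, 3.6, 3.8, 3.9, 4.2, 4.13}

The birational substitutions of Table~1 turn each pencil into an equation \(\q=0\) which is linear in \(\lambda\) and has a terminal reflexive Newton polytope. The equation has one of two shapes:
\[
\text{(a)}\quad \lambda g=g',\qquad\qquad \text{(b)}\quad(\lambda-g'')g=g'.
\]
We check that \(\q\) is good and that \(L_Z=L_\q\).

If \(g=1\), the pencil has no base points in \(\TT\). Otherwise, each displayed factor of \(g'\) in shape (a), and of \(g\) in shape (b), cuts out on \(F_\q\cap\TT\) a smooth irreducible curve. These curves make up the base locus \(g=g'=0\). Hence \(F_\q\cap\TT\) is smooth for general \(\lambda\), and each base curve is linearly equivalent to a combination of boundary curves.

Consider the node belonging to a split square. In shape (a), the only term of \(g\) of nonnegative degree is \(1\). So the node does not depend on \(\lambda\), and the value of \(\q_0\) there is \(\lambda\) plus a constant. In shape (b), the degree zero part of the left side vanishes at the node by the product rule. The degree zero part of \(g'\) is a monomial, or else is \(1+1/z\) at a node with \(z=\lambda\) (Family~3.8). So \(\q\) is regular by~\eqref{regular}. Lemma~\ref{generators}, with \(W=\TT\setminus\{g=0\}\), now gives \(L_Z=L_\q\).

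All squares are split, except those through the vertex \(z\) in Families~2.18 and~3.6. In Families~2.12 and~2.17 the vertex coefficients are equal. In the other families the split squares can be ordered so that each has a vertex not on the earlier ones, and so their equations cut out a connected group. Thus \(\q\) is good.

Table~2 gives bases of \(\Pi_\q\) and of \(\Pic(X)\) with the same Gram matrix. Theorem~\ref{good} finishes these cases.

\begin{example}
For Family~2.15 the vertices are \(z\), \(1/x\), \(1/y\), \(1/xy\), \(x/z\), \(xy/z\). The only square has polynomial \((1+y)(1/xy+x/z)\). Normalizing functions to vanish on it, we get the basis \(D_z,D_{1/y}\) of \(\Pi_\q\). The edges from \(z\) to the other five vertices have dual lengths \(3,2,1,1,3\), and the three edges at \(1/y\) have dual length \(2\). By~\eqref{gram} the Gram matrix is \(\left(\begin{smallmatrix}4&2\\2&-2\end{smallmatrix}\right)\).
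\end{example}

\subsection{Family 5.1}

The standard pencil is the case \(t=1\) of
\[
\q=\frac1z+\frac{(1+x+y)(1+tx+ty+xy+z)}{xy}-\lambda .
\]
The Newton polytope has 12 lattice points. Three facet polynomials are reducible: those of a square and of two trapezoids. There are two edges of length \(2\). Each has dual length \(1\) and lies on a triangle whose curve is smooth, so \(F_\q\) is smooth along the corresponding strata. As in~\eqref{regular}, it follows that \(\q\) is regular for every \(t\ne0\) and general \(\lambda\).

The boundary curves are smooth, rational and defined over \(\Bbbk\), and they vary continuously with \(t\). Hence \(L_Z^\perp\cong L_\q^\perp\). This lattice has rank at most \((12-3)-2=7\) by Lemma~\ref{count}.

Let \(\varepsilon>0\) be small and irrational. Take \(t=e^{-\varepsilon R}\), and choose \(\lambda\) so that the constant term is \(-e^R\). Then \(e^{-R}\q\) has the form~\eqref{limit}, where \(\psi\) equals \(1+\varepsilon\) at \(x/y\) and \(y/x\), and equals \(1\) elsewhere. It is regular for arbitrarily large \(R\). The lattice \(\Pic(X_\Sigma)\) has the basis
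\[
e=D_{1/z},\quad c=D_{1/x}+D_{1/y}+D_{1/xy},\quad n_1=D_{y/x},\quad n_2=D_{x/y},\quad n_3=D_x+D_y-e-c,
\]
with \(e^2=0\), \(c^2=-2\), \(n_i\cdot n_j=-2\delta_{ij}\) and \(e\cdot c=e\cdot n_i=c\cdot n_i=1\).

The threefold \(X\) is a quadric blown up along a conic and then along three fibres of the exceptional divisor. Its Picard lattice is the one just found: \(c\) and the \(n_i\) are the irreducible exceptional divisors, and \(e+c+\sum n_i\) is the hyperplane class. So Lemma~\ref{spheres} embeds \(H\oplus\Pic(X)\) in \(L_Z^\perp\) with finite index.

Splitting off \(\langle e,c\rangle\) gives \(\Pic(X)=H\oplus\Theta(-2)\), where \(\Theta\) is the form \(2u^2-2uv+2v^2-2vw+3w^2\) of determinant \(7\). A proper even overlattice would have index \(2\), and would give a vector outside \(2\Theta\) of norm divisible by \(4\). There is no such vector, so \(L_Z^\perp=H\oplus\Pic(X)\).

\subsection{Families 2.1, 2.3, 2.5, 2.10, 2.14, 3.7, 3.11, 4.1, 6.1--10.1}

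Table~3 gives a rational elliptic surface \(f\colon S\to\PP^1\) and a coordinate \(w\) such that the pencil on \(S\times\PP^1\) is
\[
\lambda=f+w+1/w\quad\text{(Families 6.1--10.1)},\qquad\lambda=f+w+f/w\quad\text{(the others)}.
\]
Thus \(F\) is the base change of \(S\) by \(f=\lambda-w-1/w\), respectively \(f=w(\lambda-w)/(1+w)\). Both branch points move with \(\lambda\), so the branch fibres are smooth.

The base locus consists of the two fibres over \(f=\infty\), together with one fibre over \(f=0\) in the second case. Their components are defined over \(\Bbbk\). Apply Lemma~\ref{generators} to the complement of the base locus. It shows that \(L_Z\) is the lattice \(L\) of Proposition~\ref{basechange}(1), where \(B=0\) in the first case.

In the first case \(X\) is the product of \(\PP^1\) with a del Pezzo surface of degree \(d\). If \(e\) is the class of that surface, then \(-K_X=\eta+2e\), and \(\Pic(X)=J^+\).

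In the second case \(X\) is the blow-up of a del Pezzo threefold \(V\) of degree \(d\) along the base curve of a pencil in \(|-\frac12K_V|\). Restriction to a member of the pencil identifies \(\Pic(V)\) with \(J\). For \(d\le5\) both are \(\ZZ\eta\); for Families~3.7, 4.1 and~3.11, \(V\) is the flag threefold, \((\PP^1)^3\), and the blow-up of \(\PP^3\) at a point. If \(e\) is the class of the pencil on \(X\), then \(-K_X=-\frac12K_V+e\), and again \(\Pic(X)=J^+\).

\subsection{Families 2.2, 2.6, 2.7, 2.8, 2.13, 2.16, 3.1, 3.4}

Each of these pencils can be written as
\[
x(1-x)=G(y,z),\qquad G\in\Bbbk(y,z).
\]
For the last seven, Table~4 gives \(\p=f_1+f_2/(x(1-x))\) with \(f_1,f_2\in\CC(y,z)\), so \(G=f_2/(\lambda-f_1)\). Then \(G\) is a pencil of cubics on \(\PP^2\), or of curves of bidegree \((2,2)\) on \(\PP^1\times\PP^1\). Blowing up its base points gives a rational elliptic surface \(S\) with the listed \(d\) and \(B\). Let \(S^\circ\) be the complement of the zeros and poles of \(G\) in the \((y,z)\)-plane.

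The standard pencil of Family~2.2 is \((yz+z-x+x^2)(1-\lambda yz)=y\). With \(v=1-\lambda yz\) we get
\[
G=z+\frac{1-v}{\lambda}-\frac{1-v}{\lambda vz}.
\]
Its Newton polygon is an indecomposable reflexive quadrilateral with unit edges. So \(d=8\) and \(B=0\). The two edges at the vertex \(1/z\) give sections meeting adjacent components, so \(A\) is primitive. Here let \(S^\circ=\{yzv\ne0\}\); the curve \(v=1\) is a section.

In all eight cases the preimage of \(S^\circ\) is the generic fibre of the pencil on an open subset \(W\subset\mathbb A^3\). In particular it is smooth, so the branch fibre \(G=\frac14\) is smooth. The complement \(S\setminus S^\circ\) consists of sections, the fibre at \(\infty\), and the fibre at \(0\) if \(B\neq0\). Its components generate \(\Pic(S)\), and they and the components of their preimages are defined over \(\Bbbk\). By Lemma~\ref{generators}, \(L_Z\) is the lattice \(L\) of Proposition~\ref{basechange}(2). Table~5 identifies \(J(2)\) with \(\Pic(X)\).

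We have treated \(51+15+1+13+8=88\) families, and Theorem~\ref{main} is proved. \qed

\appendix

\section{Changes of variables and Picard lattices}\label{tables}

In Tables~1, 3 and~4, the letters \(X,Y,Z,T\) are the homogeneous coordinates used in~\cite{DHKOP}. We put \(U=X+Y+Z\) and \(V=X+Y+T\). The quartic \(\Delta\) satisfies \(\p=\Delta/XYZT\), up to an additive constant. An expression such as \(1/xy\) means \(1/(xy)\).

{\small\renewcommand{\arraystretch}{1.5}
\begin{longtable}{|l|>{\raggedright\arraybackslash}p{8.4cm}|>{\raggedright\arraybackslash}p{6cm}|}
\caption{Pencils with a terminal model.}\\
\hline
No. & Quartic \(\Delta\); coordinates \((x,y,z)\) & New equation\\ \hline
2.4 & \(C(C+Y)(CY+XZ)\), \(C=X+Z+T\);\newline \((X,Z,Y)/C\) & \(\lambda(1-x-y)=(1+z)(\frac1{xy}+\frac1z)\)\\ \hline
2.9 & \(U(Z+T)(UT+XY)\); \((\frac TZ,\frac ZX,\frac YU)\) & \(\lambda(1-z)=(1+x)(1+y)(\frac1z+\frac1{xy})\)\\ \hline
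2.11 & \(C(C+XY)\), \(C=Z(Y+Z)+T(X+Y)\);\newline \((\frac XZ,\frac YZ,\frac{Z^2}C)\) & \(\lambda(1-z-yz)=(x+y)(1+\frac1{xyz})\)\\ \hline
2.12 & \(C^2+XYZU\), \(C=XY+TU\);\newline \(\bigl(\frac{Y(C+XZ)}{ZTU},\frac{Z(Y+Z)}{C+XZ},\frac{TUC}{XY(C+ZU)}\bigr)\) & \(\lambda=(1+x)(1+y)(1+z)(1+\frac1{xyz})\)\\ \hline
2.15 & \(U(XY(Z+T)+UT^2)\); as for 2.9 & \(\lambda(1-z)=(1+y)(\frac{1+x}{xy}+\frac xz)\)\\ \hline
2.17 & \((X+T)(T^2(Y+Z)+UZ(Y+T))\);\newline \(\bigl(\frac{XZ}{T(Y+Z)},\frac{xY}{(1+x)T},\frac ZT\bigr)\) & \(\lambda=(\frac1y+\frac1z)\bigl(1+x+z+y(1+x)(1+\frac zx)\bigr)\)\\ \hline
2.18 & \((X+T)(U+T)(YZ+T^2)\); \((Y,Z,T)/(X+T)\) & \(\lambda(1-z)=(1+x+y)(\frac1z+\frac z{xy})\)\\ \hline
3.2 & \(U(XYZ+T(U^2+ZT))\); \((\frac YT,\frac{U^2+ZT}{XZ},\frac ZU)\) & \(\lambda(1-z-\frac1{yz})=(x+y)(1+\frac1{xy})\)\\ \hline
3.3 & In the chart \(X+T=1\):\newline \(XY(1+Z)(1+Z+YZ)+ZT(1+Y)(1+Y+YZ)\);\newline \(\frac{X+Z+YZ}{ZT(1+Y)}\,(YZ,Z,Y)\) & \(\lambda(1-\frac x{yz})=(1+x+y)\frac{1+x+z}{x}\)\\ \hline
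3.5 & \(Z(X+Y)(V^2+YZ)+XYTV\); \((\frac Y{X+Y},\frac{X+Y}V,\frac VZ)\) & \((\lambda-z)(1-x)(1-y)=\frac1{xy}+\frac1z\)\\ \hline
3.6 & \(V(XY(Z+T)+Z(Y+T)^2+YZ^2)\);\newline \(\bigl(\frac{(Y+T)^2}{XY},\frac{ZT}{Y(V+Z)},\frac{XT}{(Y+T)(V+Z)}\bigr)\) & \(\lambda(1-z)=(1+x+y)(1+\frac1{xz}+\frac zy)\)\\ \hline
3.8 & \(ZV(X+T)(Y+T)+XZ^2V+YT^2(X+T)\);\newline \((\frac T{X+T},\frac XV,\frac{ZV}{YT})\) & \((\lambda-z-\frac1{xy})(1-x-y)=1+\frac1z\)\\ \hline
3.9 & \((X+T)(XT(X+T)+YZ(U+T))\); as for 2.18 & \((\lambda-\frac1{xy})(1-z)=\frac{1+x+y}z\)\\ \hline
4.2 & \((X+Y)(XYZ+ZT(X+Y)+T(Z+T)^2)\);\newline \((\frac{X+Y}{Z+T},\frac{xZ}T,\frac X{X+Y})\) & \((\lambda-x-y)(1-z)=\frac1z(1+\frac1x+\frac1y)\)\\ \hline
4.13 & \(ZV(X+T)(Y+T)+XYZ^2+XT^2V\); \((\frac XV,\frac TV,\frac ZT)\) & \((\lambda-z-\frac1y)(1-x-y)=\frac1x+\frac1z\)\\ \hline
\end{longtable}}

In Table~2, square brackets denote the sum of the \(D_v\) over the listed vertices, and a Gram matrix is given by the rows of its upper triangle. The class \(l\) comes from a hyperplane in \(\PP^n\) with \(n\ge3\), the classes \(h,h_i\) from a line in \(\PP^2\), and the classes \(p,p_i\) from a point in \(\PP^1\). Exceptional divisors are denoted \(E,E_i\). The divisors \(S,S_i\) are planes with normal bundle \(\mathcal O(-2)\) or quadrics with normal bundle \(\mathcal O(-1,-1)\). Blowing up a curve \(C\) of genus \(g\) preserves the form on pulled-back classes, and gives \(D\cdot E=D\cdot C\) and \(E\cdot E=2g-2\).

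{\small\renewcommand{\arraystretch}{1.4}
\begin{longtable}{|l|>{\raggedright\arraybackslash}p{4.1cm}|>{\raggedright\arraybackslash}p{2.5cm}|>{\raggedright\arraybackslash}p{4cm}|>{\raggedright\arraybackslash}p{2.9cm}|}
\caption{The isometries \(\Pi_\q\cong\Pic\).}\\
\hline
No. & Fano threefold & Basis of \(\Pic\) & Basis of \(\Pi_\q\) & Gram matrix\\ \hline
2.4 & \((1,3)\) in \(\PP^1\times\PP^3\) & \(l\), \(p\) & \([x]\), \([\frac1z]\) & 4, 3; 0\\ \hline
2.9 & \((1,1)\cap(2,1)\) in \(\PP^3\times\PP^2\) & \(l\), \(h\) & \([z]\), \([\frac1x,\frac1y,\frac1{xy}]\) & 4, 5; 2\\ \hline
2.11 & cubic blown up in a line & \(l-E\), \(E\) & \([z]\), \([yz]\) & 2, 3; \(-2\)\\ \hline
2.12 & \(\PP^3\) blown up in a sextic of genus 3 & \(-K\), \(l\) & [all], [those with negative exponents] & 20, 10; 4\\ \hline
2.15 & \(\PP^3\) blown up in a \((2,3)\) curve & \(l\), \(2l-E\) & \([z]\), \([\frac1y]\) & 4, 2; \(-2\)\\ \hline
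2.17 & quadric blown up in an elliptic quintic & \(-K\), \(2l-E\) & [all], \([\frac xz,\frac1z,\frac1y,\frac xy,\frac zy]\) & 24, 11; 4\\ \hline
2.18 & double \(\PP^1\times\PP^2\), branched in \((2,2)\) & \(h\), \(p\) & \([\frac zx,\frac zy,\frac z{xy}]\), \([z]\) & 2, 4; 0\\ \hline
3.2 & conic bundle over \(\PP^1\times\PP^1\) & \(p_1\), \(p_2\), \(S\) & \([x]\), \([z]\), \([\frac1y]\) & 0, 2, 1; 0, 2; \(-2\)\\ \hline
3.3 & \((1,1,2)\) in \(\PP^1\times\PP^1\times\PP^2\) & \(p_1\), \(p_2\), \(h\) & \([x,y]\), \([x,z]\), \([\frac x{yz}]\) & 0, 2, 3; 0, 3; 2\\ \hline
3.5 & \(\PP^1\times\PP^2\) blown up in a rational \((5,2)\) curve & \(h\), \(p\), \(E\) & \([\frac1{xy}]\), \([\frac1z]\), \([x,y,xy]\) & 2, 3, 2; 0, 5; \(-2\)\\ \hline
3.6 & \(\PP^3\) blown up in a line and an elliptic quartic & \(2l-E_2\), \(l-E_1\), \(E_1\) & \([\frac1{xz},\frac zy]\), \([\frac zy,\frac{xz}y]\), \([z]\) & 0, 2, 2; 0, 3; \(-2\)\\ \hline
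3.8 & \(\PP^1\times\PP^2\) blown up in a rational \((4,2)\) curve & \(h\), \(p\), \(E\) & \([\frac1x,\frac1y,\frac1{xy}]\), \([\frac1z]\), \([x,y]\) & 2, 3, 2; 0, 4; \(-2\)\\ \hline
3.9 & \(\PP_{\PP^2}(\mathcal O\oplus\mathcal O(2))\) blown up in a plane quartic & \(h\), \(S_1\), \(S_2\) & \([\frac xz]\), \([\frac1z]\), \([\frac z{xy}]\) & 2, 1, 1; \(-2\), 0; \(-2\)\\ \hline
4.2 & \(\PP_{\PP^1\times\PP^1}(\mathcal O\oplus\mathcal O(1,1))\) blown up in an elliptic curve & \(p_1\), \(p_2\), \(S_1\), \(S_2\) & \([\frac1{xz}]\), \([\frac1{yz}]\), \([\frac1z]\), \([xz,yz]\) & 0, 2, 1, 1; 0, 1, 1; \(-2\), 0; \(-2\)\\ \hline
4.13 & \((\PP^1)^3\) blown up in a \((3,1,1)\) curve & \(p_1\), \(p_2\), \(p_3\), \(E\) & \([\frac1z]\), \([\frac1y,\frac xy]\), \([\frac1x]\), \([x,y]\) & 0, 2, 2, 3; 0, 2, 1; 0, 1; \(-2\)\\ \hline
\end{longtable}}

In Table~3, the pencils of Families~2.1 and~10.1 lie on \(\PP^1\times\PP^2\), with coordinates \((X:Y)\) and \((u:v:1)\). In Families~4.1 and~3.1 the elliptic surface also has a fibre of type \(\mathrm I_3\), so \(B\) is the summand \(A_1\) of \(\eta^\perp=A_2\oplus A_1\).

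{\small\renewcommand{\arraystretch}{1.4}
\begin{longtable}{|l|l|l|c|c|}
\caption{Base changes branched over two smooth fibres.}\\
\hline
No. & \(f\) & \(w\) & \(d\) & \(B\)\\ \hline
2.1 & \(-1/(u^3-uv+v^2)\) & \(-Y/(X+Y)\) & 1 & \(E_8\)\\
2.3 & \(-X^3/(Z(XZ+XT-T^2))\) & \(-(Y+Z)/Z\) & 2 & \(E_7\)\\
2.5 & \(U^3/XYZ\) & \(U/T\) & 3 & \(E_6\)\\
2.10 & \((Z+T)(X+Z+T)^2/XZT\) & \(Y(X+Z+T)/XT\) & 4 & \(D_5\)\\
2.14 & \((1+u)(1+v)(1+u+v)/uv\), \ \(u=\frac ZT\), \(v=\frac{Y(X+T)}{T(Z+T)}\) & \(X/T\) & 5 & \(A_4\)\\
3.7 & \((Y+Z)(Y+T)(Z+T)/YZT\) & \(X/T\) & 6 & \(A_2\)\\
4.1 & \((Y+Z+T)(YZ+YT+ZT)/YZT\) & \(X/T\) & 6 & \(A_1\)\\
3.11 & \((Z+T)(Y^2+YZ+ZT)/YZT\) & \(X/T\) & 7 & \(A_1\)\\ \hline
6.1 & \((X+2Y)/T+T/Y+(Y+T)^3/XYT\) & \(Z/T\) & 5 & 0\\
7.1 & \((X+Y)V^2/XYT\) & \(Z/T\) & 4 & 0\\
8.1 & \((Y+Z+T)^3/YZT\) & \(X/T\) & 3 & 0\\
9.1 & \(-X^3/(Z(XZ-XT+T^2))\) & \(Y/Z\) & 2 & 0\\
10.1 & \(-1/(u^3-uv+v^2)\) & \(X/Y\) & 1 & 0\\ \hline
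\end{longtable}}

In Table~4 we put \(a=X+Y\) and \(b=Z+T\). For Family~2.2 the coordinates used in Section~\ref{duality} are \((x,y,z)=(T,X,Y)/Z\).

{\small\renewcommand{\arraystretch}{1.6}
\begin{longtable}{|l|>{\raggedright\arraybackslash}p{7.6cm}|c|c|c|c|}
\caption{Base changes branched over infinity.}\\
\hline
No. & Quartic \(\Delta\); coordinates \((x,y,z)\) & \(f_1\) & \(f_2\) & \(d\) & \(B\)\\ \hline
2.6 & \(ab(X+b)(Y+b)\); \((Z,X,Y)/b\) & 0 & \(\frac{(y+z)(1+y)(1+z)}{yz}\) & 6 & \(A_2\)\\ \hline
2.7 & \(C(C+XZ)\), \(C=(X+Z)(Y+T)+YT\);\newline \(\bigl(\frac X{X+Z},\frac{(X+Z)Y}C,\frac{(X+Z)T}C\bigr)\) & \(\frac1{1-y-z}\) & \(\frac1{yz}\) & 3 & \(D_5\)\\ \hline
2.8 & \(C^2\), \(C=X(Y+b)+YZ+T^2\); \(\bigl(\frac{X(Y+b)}C,\frac YT,\frac ZT\bigr)\) & 0 & \(\frac{(1+y+z)(1+yz)}{yz}\) & 7 & \(A_1\)\\ \hline
2.13 & \(aYb^2+aXYZ+XTb(a+b)\);\newline \(\bigl(\frac{X(bT+YZ)}{b(XT+aY)},\frac{YZ}{XT+bY},\frac{T(XT+bY)}{a(bT+YZ)}\bigr)\) & \(\frac1{yz}\) & \(\frac1{(1-y)(1-z)}\) & 3 & \(A_5\)\\ \hline
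2.16 & \((X+Z)(Y+T)(UT+XZ)\); \((\frac X{X+Z},\frac Y{X+Z},\frac TY)\) & \(\frac{1+z}{yz}\) & \((1+y)(1+z)\) & 4 & \(A_4\)\\ \hline
3.1 & \(b(a+b)(ab+XY)\); \((Z,X,Y)/b\) & 0 & \(\frac{(1+y+z)(y+z+yz)}{yz}\) & 6 & \(A_1\)\\ \hline
3.4 & \(b^2(a^2+YT)+aXYZ\); \((\frac Zb,\frac Ya,\frac aT)\) & \(z\) & \(\frac{y+z}{yz(1-y)}\) & 5 & \(A_2\)\\ \hline
\end{longtable}}

{\small\renewcommand{\arraystretch}{1.2}
\begin{longtable}{|l|l|l|l|}
\caption{The isometries \(J(2)\cong\Pic\), up to the Weyl group of \(\Lambda\).}\\
\hline
No. & Fano threefold & Basis of \(\Pic\) & Basis of \(J\)\\ \hline
2.2 & double \(\PP^1\times\PP^2\), branched in \((2,4)\) & \(h,\ p\) & \(h,\ h-e_1\)\\
2.6 & \((2,2)\) in \(\PP^2\times\PP^2\) & \(h_1,\ h_2\) & \(h,\ \eta-h\)\\
2.7 & quadric blown up in a \((2,2)\) curve & \(l,\ 2l-E\) & \(\eta,\ \eta-e_1\)\\
2.8 & double cover of \(\PP^3\) blown up at a point & \(l-E,\ l\) & \(h,\ \eta-h\)\\
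2.13 & quadric blown up in a sextic of genus 2 & \(l,\ E\) & \(\eta,\ h\)\\
2.16 & \((2,2)\) in \(\PP^5\) blown up in a conic & \(l,\ E\) & \(\eta,\ \eta-h\)\\
3.1 & double \((\PP^1)^3\), branched in \((2,2,2)\) & \(p_1,\ p_2,\ p_3\) & \(h-e_1,\ h-e_2,\ h-e_3\)\\
3.4 & 2.18 blown up in a fibre over \(\PP^2\) & \(h,\ p,\ E\) & \(h,\ \eta-h,\ e_4\)\\ \hline
\end{longtable}}

Each substitution is inverted by solving linear equations in turn. In the four cases where this is not immediate, one starts from the following identities.
\begin{itemize}
\item[2.12:] With \(\tau=\frac{xz(1+y)}{1+x}\), we have \(\frac YX=xy\tau\), \(\frac YZ=\frac{x\tau}{1+\tau}\) and \(\frac{Y(Y+Z)}{TU}=xy\).
\item[2.13:] With \(\tau=\frac{(1-x)(1-z)}z\), we have \(\frac ab=\frac{\tau(1-y)}y\), \(\frac YX=\frac{yz(1+\tau)}{x(1-z)}\) and \(\frac{YZ}{bT}=\tau\).
\item[3.2:] We have \(\frac TU(x+\frac1y)=1-z-\frac1{yz}\).
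\item[3.6:] We have \(\frac{Y+T}V=\frac{x(1-z)}{1+x+y}\).
\end{itemize}

\end{document}
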